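# A short proof that every oriented bordism class contains a strongly chiral manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müllner proved that in every dimension $n\ge3$, every oriented bordism class contains a connected manifold with no self-map of degree $-1$. We give a short elementary proof. A single construction, surgery on circles in a connected sum with the $n$-torus, covers all $n\ge 4$ and gives manifolds whose self-maps all have degree $0$ or $1$. A second short argument shows that for $n\geq 7$ every bordism class contains a simply connected manifold with no self-map of degree $-1$.

## 1. Introduction

Manifolds are smooth and oriented, and bordism means oriented bordism. A closed connected manifold is *strongly chiral* if it has no self-map of degree $-1$. The first assertion below is the main theorem of Müllner's paper [Mü, Theorem A].

**Theorem 1.** *Every closed manifold $N$ of dimension $n\ge3$ is bordant to a closed, connected, strongly chiral manifold $M$. If $n\ge4$, one can choose $M$ so that every self-map has degree $0$ or $1$.*

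**Theorem 2.** *Every closed manifold $N$ of dimension $n\ge7$ is bordant to a closed, simply connected manifold $M$ such that the degree of every self-map of $M$ is a square modulo $3$. In particular, $M$ is strongly chiral.*

### Previous results

I know of two earlier proofs of Müllner's Theorem A, both in [Mü].

* **Müllner's proof** has three cases. In odd dimensions it uses mapping tori of tori, and shows that two matrix equations have no solutions. In even dimensions $\ge6$ it uses products of these mapping tori with lens spaces. In dimension $4$ it uses products of finite metacyclic groups. That case needs their automorphism groups, Wall's computation of their homology, a bordism spectral sequence and surgery.

* **Weinberger's proof** [Mü, §3] is brief but rests on deep theorems. Belolipetsky and Lubotzky [BL] realize every finite group as the isometry group of a closed hyperbolic $n$-manifold. For a group of odd order, Mostow rigidity and the Hopf property give strong chirality. Connected sums then reach all bordism classes. Together with simplicial volume, this route also gives the degree set $\{0,1\}$.

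Müllner also proved that simply connected strongly chiral manifolds exist in every dimension $\geq7$ [Mü, Theorem B], without prescribing the bordism class. His proof treats the residues modulo $4$ separately. It needs further arguments in dimensions $9$, $10$, $13$ and $17$, involving Steenrod powers, minimal models and rational surgery in the middle dimension.

Later work gives irreducible simply connected examples in high dimensions [Am], criteria for products [Ne1], and rational homology spheres with hyperbolic fundamental groups [Ne2]. Müllner's mapping tori are used again in [CMVV]. I have not found a simpler proof of his theorem in the literature.

### What is new

The proof of Theorem 1 given here is new. For $n\ge4$ it has no cases. It uses only general position, covering spaces, the effect of attaching cells on $\pi_1$, and a computation with affine maps of the line. For $n=3$ we use the classical lens space example and Rokhlin's theorem that closed oriented $3$-manifolds bound. Section 2 contains the whole proof.

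Theorem 2 strengthens the existence part of [Mü, Theorem B] to all bordism classes. I have not found this statement elsewhere. Its proof, in Section 3, is the same for all $n\ge8$. We do not revisit Müllner's other results, on simply connected manifolds of dimension $\le 6$ and on orders of diffeomorphisms.

No result of [Mü] is used, but two ideas come from there. One is to place the obstruction in a low-dimensional part of the homotopy type and realize it by surgery. The other, used in Section 3, is to tell classes in $H^2$ apart by the orders of their products.

## 2. Proof of Theorem 1

The idea is to add relations to the fundamental group of a torus so that each coordinate loop is labelled by its own prime. A self-map of nonzero degree must respect the labels.

### 2.1. The group

Let $2=p_1<p_2<\dots<p_n$ be the first $n$ primes, and put
$$
G=\bigl\langle\, a,t_1,\dots,t_n \;\bigm|\; t_it_j=t_jt_i,\quad t_i\,a\,t_i^{-1}=a^{p_i}\quad(1\le i,j\le n)\,\bigr\rangle .
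$$
Let $q\colon G\to\mathbb Z^n$ send $a$ to $0$ and $t_i$ to the $i$-th basis vector.

This is one of the generalized solvable Baumslag–Solitar groups, whose automorphisms were studied in [TW]. For $n=1$, the analogue of the next lemma for injective endomorphisms is in [FG, Remark 3.5].

**Lemma 3.** *If the image of a homomorphism $\varphi\colon G\to G$ has finite index, then $q\varphi=q$.*

*Proof.* Let $\mathrm{Aff}$ be the group of maps $x\mapsto \lambda x+b$ of $\mathbb R$ with $\lambda>0$. The slope $\lambda$ is a homomorphism $\mathrm{Aff}\to\mathbb R_{>0}$. Conjugating the translation by $b$ with a map of slope $\lambda$ gives the translation by $\lambda b$. Hence
$$
\rho(a)(x)=x+1,\qquad \rho(t_i)(x)=p_ix
$$
defines a homomorphism $\rho\colon G\to \mathrm{Aff}$. If $q(w)=(k_1,\dots,k_n)$, then $\rho(w)$ has slope $p_1^{k_1}\cdots p_n^{k_n}$. By unique factorization, the slope of $\rho(w)$ determines $q(w)$. So it suffices to show, for $\psi=\rho\varphi$, that $\psi(a)$ has slope $1$ and $\psi(t_i)$ has slope $p_i$.

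Since $a$ is conjugate to $a^2$, the slope of $\psi(a)$ equals its own square. Thus $\psi(a)$ is the translation by some $b$.

Suppose $b=0$. Then $\psi(G)$ is generated by the commuting elements $\psi(t_i)$, so it is abelian. But $\varphi(G)$ has finite index, so it contains $a^k$ and $t_1^{\,l}$ for some $k,l\ge1$. Hence $\psi(G)$ contains $x\mapsto x+k$ and $x\mapsto 2^lx$, which do not commute. Therefore $b\ne0$.

Let $\lambda_i$ be the slope of $\psi(t_i)$. Applying $\psi$ to $t_iat_i^{-1}=a^{p_i}$ gives $\lambda_ib=p_ib$, so $\lambda_i=p_i$. ∎

### 2.2. The manifold, for $n\ge4$

Disjoint unions are bordant to connected sums, so we may assume that $N$ is connected and nonempty. Put
$$
P=T^n\,\#\,(S^1\times S^{n-1})\,\#\,N .
$$
The first two summands bound, so $P$ is bordant to $N$. We have
$$
\pi_1(P)=\mathbb Z^n*\langle a\rangle*\pi_1(N),
$$
and we call the basis of the first factor $t_1,\dots,t_n$. The collapse map $\kappa\colon P\to T^n$ has degree $1$. On $\pi_1$ it is the identity on $\mathbb Z^n$ and kills the other two factors.

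Choose disjoint embedded circles in $P$ that represent, up to conjugacy,

* the $n$ elements $t_iat_i^{-1}a^{-p_i}$, and
* a finite set of generators of $\pi_1(N)$.

Their normal bundles are trivial because $P$ is orientable. Attach $2$-handles to $P\times[0,1]$ along these circles in $P\times\{1\}$. This gives a bordism $W$ from $P$ to a closed manifold $M$. In particular, $M$ is bordant to $N$.

Up to homotopy, $W$ is $P$ with $2$-cells attached along the circles, so $\pi_1(W)=G$. Seen from its other end, $W$ is $M$ with cells of dimension $n-1\ge3$ attached. Hence $M$ is connected and $\pi_1(M)=\pi_1(W)=G$.

The map $\kappa$ is null-homotopic on each circle, so it extends over $W$. Let $g\colon M\to T^n$ be the restriction of an extension. Since $[M]=[P]$ in $H_n(W)$, we have
$$
\deg g=1,\qquad\text{and by construction}\qquad g_*=q\colon G\to\mathbb Z^n .
$$

### 2.3. Its self-maps

Let $f\colon M\to M$ have nonzero degree. After a homotopy, $f$ fixes the base point. The subgroup $f_*(G)$ has finite index in $G$. Otherwise $f$ would lift to a connected noncompact covering of $M$, whose $n$-th homology vanishes.

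By Lemma 3, $g\circ f$ and $g$ induce the same homomorphism on $\pi_1$. They are therefore homotopic, because $T^n$ is aspherical. So
$$
\deg f=\deg(g\circ f)=\deg g=1 .
$$
This proves Theorem 1 for $n\geq4$.

### 2.4. Dimension three

From now on, cohomology has integer coefficients unless others are shown. We write $\beta\colon H^k(-;\mathbb F_3)\to H^{k+1}(-)$ for the Bockstein homomorphism. Integral classes are reduced modulo $3$ when they occur in a product with values in $\mathbb F_3$-cohomology. The next lemma is the classical linking form obstruction.

**Lemma 4.** *Let $M$ be a closed connected $(2k+1)$-manifold with $H^k(M)=0$ and $H^{k+1}(M)\cong\mathbb Z/3$. Then the degree of every self-map $f$ of $M$ is a square modulo $3$.*

*Proof.* By the Bockstein sequence, $\beta\colon H^k(M;\mathbb F_3)\to H^{k+1}(M)$ is an isomorphism, and reduction modulo $3$ is injective on $H^{k+1}(M)$. Let $u$ generate $H^k(M;\mathbb F_3)$. Poincaré duality gives $u\cdot\beta u\ne0$ in $H^{2k+1}(M;\mathbb F_3)$. If $f^*u=cu$, then $f^*(u\cdot\beta u)=c^2\,u\cdot\beta u$. So $\deg f\equiv c^2\pmod 3$. ∎

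Since $-1$ is not a square modulo $3$, the lens space $L(3,1)$ is strongly chiral. By Rokhlin's theorem, the bordism group $\Omega_3^{SO}$ is zero (see [MS, §17]). So every closed $3$-manifold is bordant to $L(3,1)$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Here a product of $3$-spheres takes the place of the torus, and the spheres are labelled by different powers of $3$.

### 3.1. Building blocks, and dimension seven

Let $L$ be a complex line bundle over $\mathbb{CP}^2$ whose first Chern class $h$ generates $H^2(\mathbb{CP}^2)$. For $i\ge1$, let $E_i$ be the unit sphere bundle of $L\oplus L^{\otimes 3^i}$. This is an $S^3$-bundle with Euler class $3^ih^2$, and its total space is a closed simply connected $7$-manifold. Let $x_i$ be the pullback of $h$. The Gysin sequence gives
$$
H^1(E_i)=H^3(E_i)=0,\qquad H^2(E_i)=\mathbb Z\,x_i,\qquad H^4(E_i)=(\mathbb Z/3^i)\,x_i^2 .
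$$
By the Bockstein sequence, $H^3(E_i;\mathbb F_3)$ is one-dimensional, with a generator $u_i$ satisfying
$$
\beta u_i=3^{i-1}x_i^2. \tag{1}
$$
The Euler class vanishes modulo $3$. The Gysin sequence with coefficients $\mathbb F_3$ therefore shows that $u_i$ is nonzero on the fibre $S^3$.

Lemma 4 applies to $E_1$, and $\Omega_7^{SO}=0$ by Thom's computation (see [MS, §17]). This proves Theorem 2 for $n=7$.

### 3.2. The manifold, for $n\ge8$

We use the standard theorem on surgery below the middle dimension. The following statement is [Kr, Proposition 4 and Corollary 1] for the fibration $X\times BSO\to BO$.

> Let $X$ be a finite connected complex, $M_0$ a closed oriented manifold of dimension $n\geq4$, and $g_0\colon M_0\to X$ a map. Then $(M_0,g_0)$ is bordant over $X$ to a pair $(M,g)$ such that $(g,\nu)\colon M\to X\times BSO$ is $\lfloor n/2\rfloor$-connected. Here $\nu$ classifies the oriented stable normal bundle.

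Every $n\ge 8$ can be written as $n=3r+4s$ with $r,s\ge0$. Put
$$
X=E_1\times\dots\times E_r\times\mathbb{CP}^{2s},\qquad F=(S^3)^r\times\mathbb{CP}^{2s}\subset X,
$$
where the $i$-th sphere is a fibre of $E_i$. Then $F$ is a closed $n$-manifold. Let $y$ generate $H^2(\mathbb{CP}^{2s})$. If $s=0$, omit $y$ throughout. By the Künneth theorem:

* $H^2(X)$ has basis $x_1,\dots,x_r,y$.
* $H^3(X;\mathbb F_3)$ has basis $u_1,\dots,u_r$.
* $H^4(X)$ is the direct sum of the groups $(\mathbb Z/3^j)\,x_j^2$ and the free abelian group on the other quadratic monomials in $x_1,\dots,x_r,y$.

Each $x_j$ restricts to zero on $F$, and the class
$$
\omega=u_1\cdots u_r\,y^{2s}\in H^n(X;\mathbb F_3)
$$
satisfies $\langle\omega,[F]\rangle\ne0$.

Apply the surgery theorem to $M_0=F\sqcup(-F)\sqcup N$, where $g_0$ is the inclusion on $F$ and is constant on $-F$ and on $N$. We obtain a manifold $M$ bordant to $N$ and a map $g\colon M\to X$ with
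$$
g_*[M]=[F]\in H_n(X). \tag{2}
$$

Since $n\ge8$, the map $(g,\nu)$ is $4$-connected. So $M$ is connected and simply connected. Moreover, $(g,\nu)^*$ is bijective on cohomology in degrees $\le3$ and injective in degree $4$, with any coefficients.

The groups $H_1,H_2,H_3$ of $BSO$ are $0,\mathbb Z/2,0$. Hence the projection $X\times BSO\to X$ induces isomorphisms on $H^2(-)$ and $H^3(-;\mathbb F_3)$. It is injective on $H^4(-)$ because it has a section. Consequently,
$$
g^*\text{ is bijective on }H^2(-)\text{ and }H^3(-;\mathbb F_3),\text{ and injective on }H^4(-). \tag{3}
$$
We use the same names for classes on $X$ and their pullbacks to $M$.

### 3.3. Its self-maps

Let $f\colon M\to M$ be any map. By (3) we can write, with integer coefficients,
$$
f^*x_i=\sum_j c_{ij}x_j+d_iy,\qquad f^*y=cy+\sum_j e_jx_j,\qquad f^*u_i=\sum_j m_{ij}u_j .
$$
By (1), the identity $\beta f^*u_i=f^*\beta u_i$ reads
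$$
\sum_j 3^{j-1}m_{ij}\,x_j^2=3^{i-1}\Bigl(\sum_j c_{ij}x_j+d_iy\Bigr)^2 .
$$
By (3) this equation also holds in $H^4(X)$. Comparing coefficients of $x_j^2$ there gives
$$
3^{j-1}m_{ij}\equiv3^{i-1}c_{ij}^2\pmod{3^j}.
$$
Thus, modulo $3$, we have $m_{ij}\equiv0$ for $j<i$ and $m_{ii}\equiv c_{ii}^2$. So the matrix $(m_{ij})$ is triangular over $\mathbb F_3$, and its determinant is $\delta^2$, where $\delta=c_{11}\cdots c_{rr}$.

The classes $u_i$ have odd degree, so over $\mathbb F_3$ they anticommute and have square zero. Therefore
$$
f^*\omega=\delta^2\,u_1\cdots u_r\Bigl(cy+\sum_j e_jx_j\Bigr)^{2s}.
$$
Evaluate both sides on $[M]$. By (2) and the vanishing of the $x_j$ on $F$,
$$
\deg f\cdot\langle\omega,[F]\rangle=(\delta c^{s})^2\,\langle\omega,[F]\rangle\quad\text{in }\mathbb F_3,
$$
where empty products equal $1$. Since $\langle\omega,[F]\rangle\neq0$, the degree of $f$ is a square modulo $3$. This proves Theorem 2. ∎
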